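\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\mathop\mathrm{Re}}
\renewcommand{\Im}{\mathop\mathrm{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Constant Damping Conjecture]{The Constant Damping Conjecture in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of maximizing the decay rate of the damped wave equation over all bounded damping coefficients. We solve it on every compact symmetric space of dimension at least two, on every compact homogeneous space with nonzero Euler characteristic, and on every Riemannian product of closed manifolds: the constant critical damping is the unique maximizer. On closed surfaces we find the sharp bound for the decay rate within each conformal class. In contrast, we prove that for the Dirichlet problem in any smooth bounded Euclidean domain the critical damping is not even a local maximizer. The upper bounds rest on trace formulas for a perturbed Dirac-type operator and need no smoothness of the damping.
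\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We consider the damped wave equation
\begin{equation}\label{1.1}
u_{tt}(x,t)-\Delta u(x,t)+a(x)u_t(x,t)=0,\quad (x,t)\in M\times[0,\infty),
\end{equation}
where $M$ is a closed Riemannian manifold, or a bounded domain in $\bbR^d$ with Dirichlet boundary conditions, and
\begin{equation}\label{1.2}
a\in L^\infty(M),\quad a\text{ real-valued}.
\end{equation}
Let $\kappa^2$, $\kappa>0$, be the smallest positive eigenvalue of $-\Delta$. The \emph{decay rate} $\omega(a)$ is the supremum of those $\omega\in\bbR$ for which the energy of all solutions obeys $E(t)\le C_\omega e^{-2\omega t}E(0)$. For a constant damping $c\ge0$, separation of variables gives
\begin{equation}\label{1.3}
\omega(c)=\frac c2-\Re\Big(\frac{c^2}{4}-\kappa^2\Big)^{1/2}.
\end{equation}
The best constant is therefore the \emph{critical damping} $2\kappa$, for which $\omega(2\kappa)=\kappa$.

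The problem behind this paper is whether a nonconstant damping can do better. The assertion that it cannot is known as the constant damping conjecture. For the string, Cox and Zuazua \cite{CZ94} identified the decay rate in terms of the spectral abscissa. Cox and Overton \cite{CO96} showed that the critical damping is a local optimizer of the spectral abscissa along every straight line of dampings. Nevertheless the conjecture is false for the string: Freitas \cite{Fr99} gave a numerical counterexample, and Castro and Cox \cite{CC01} produced arbitrarily large decay rates (see also \cite{FHS20}).

In dimensions $d\ge2$ the decay rate also depends on the averages of $a$ along geodesics. We refer to \cite{RT75}, \cite{Le96}, \cite{Sj00}, \cite{Kl18} for the theory and to \cite{AL03}, \cite{AC17} for numerical studies. To our knowledge, no maximizer of $\omega(\cdot)$ has been identified on any manifold or domain of dimension $d\ge2$, and it has not been decided whether the critical damping is a local maximizer in such a domain.

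Our starting point is the method of Gesztesy and Holden \cite{GH11} for the damped string. They replace the generator of \eqref{1.1} by a bounded diagonal perturbation of a supersymmetric Dirac-type operator, here
\begin{equation}\label{1.4}
\begin{pmatrix}0&\nabla^*\\ \nabla&0\end{pmatrix}+\begin{pmatrix}-ia&0\\0&0\end{pmatrix}.
\end{equation}
They then use theorems of Schur, Livsic, and Keldysh to express sums over the eigenvalues as traces involving $a$. For $d\ge2$ the relevant operators are no longer of trace class, but normalized traces over large subspaces still make sense. They show that fast decay forces large averages of $a$. Large averages in turn create a slowly decaying real eigenvalue, and in many geometries these two constraints meet exactly at the critical damping.

Our principal result, Theorem \ref{t4.2}, states that
\begin{equation}\label{1.5}
\omega(a)\le\kappa,\ \text{ with equality if and only if $a=2\kappa$ a.e.,}
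\end{equation}
whenever $M$ is one of the following:
\begin{itemize}
\item a compact symmetric space of dimension $d\ge2$, for instance a round sphere, a projective space, or any flat torus;
\item a compact homogeneous space with nonzero Euler characteristic;
\item a Riemannian product of any two closed manifolds of positive dimension.
\end{itemize}
For a closed surface with a conformal class $\mathfrak c$, Theorem \ref{t5.1} gives
\begin{equation}\label{1.6}
\sup_{g\in\mathfrak c}\,\sup_{a\ge0}\ \omega(g,a)^2\operatorname{Area}(g)=\sup_{g\in\mathfrak c}\ \kappa(g)^2\operatorname{Area}(g).
\end{equation}
For the Dirichlet problem the answer is the opposite one. In every smooth bounded domain in $\bbR^d$, Theorem \ref{t6.2} provides a smooth function $b$ and $\gamma>0$ such that
\begin{equation}\label{1.7}
\omega\big(2\kappa+\ve b-\tfrac32\kappa\gamma\ve^2\big)=\kappa+\tfrac14\kappa\gamma\ve^2+O(\ve^3),\quad\ve\downarrow0.
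\end{equation}
Thus the optimality along lines found in \cite{CO96} is always lost along a suitable parabola.

Several ingredients are due to others. For smooth $a$, the two results on averages in Section \ref{s3} follow from \cite{Sj00} and from \cite{RT75}, \cite{Le96}; we need them for bounded measurable $a$. Locating real eigenvalues through a family of Schr\"odinger operators is a standard device. Dietert and Evans \cite{DE22} used it to study optimal jump rates in the one-dimensional Goldstein--Taylor model. Our test functions in Lemma \ref{l4.5} are those of Hersch \cite{He70} and Li and Yau \cite{LY82}, which El Soufi and Ilias \cite{EI92} applied to Schr\"odinger operators. The energy inequality in that lemma is a variant of one by El Soufi \cite{El93}. Lemma \ref{lA.2} is due to Grigor'yan, Nadirashvili, and Sire \cite{GNS16}.

Section \ref{s2} introduces the generator and discusses its real eigenvalues. Section \ref{s3} contains the trace formulas. We prove \eqref{1.5}, \eqref{1.6}, and \eqref{1.7} in Sections \ref{s4}, \ref{s5}, and \ref{s6}, respectively. Appendix \ref{sA} collects two facts used to estimate second eigenvalues.

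We close with some notation. Manifolds are smooth, and connected unless stated otherwise. The volume of $M$ is $|M|$, and $\bar a=|M|^{-1}\int_Ma$. We write $\|\cdot\|$ for $L^2$ and operator norms, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\sigma(\cdot)$ for the spectrum. Eigenvalues are repeated according to algebraic multiplicity. On a closed manifold, $\nu_1(V)<\nu_2(V)$ denote the two lowest eigenvalues of $-\Delta-V$ for real $V\in L^\infty(M)$.

\section{The Generator and Its Real Eigenvalues}\label{s2}

Through Section \ref{s5} we make the following assumptions.

\begin{hypothesis}\label{h2.1}
$M$ is a closed Riemannian manifold of dimension $d\ge2$, and $a\in L^\infty(M)$ is real-valued.
\end{hypothesis}

Let $\cH=(H^1(M)/\bbC)\oplus L^2(M)$, with $\|(u,v)\|_{\cH}^2=\|\nabla u\|^2+\|v\|^2$. The generator of \eqref{1.1} is
\begin{equation}\label{2.1}
G_a=G_0+B,\quad G_0(u,v)=(v,\Delta u),\quad B(u,v)=(0,-av),
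\end{equation}
defined on $(H^2(M)/\bbC)\oplus H^1(M)$. As in \cite{GH11}, \cite{GGHT12}, the unitary map $(u,v)\mapsto(v,-i\nabla u)$ transforms $iG_a$ into the operator \eqref{1.4} in $L^2(M)\oplus\ran(\nabla)$. In particular, $iG_0$ is self-adjoint with compact resolvent, $B$ is bounded and self-adjoint, and $\|e^{tG_a}\|\le e^{t\|a\|_\infty}$ for $t\ge0$. One has
\begin{equation}\label{2.2}
\omega(a)=-\lim_{t\to\infty}t^{-1}\log\|e^{tG_a}\|\ \le\ s(a):=-\sup_{z\in\sigma(G_a)}\Re z,
\end{equation}
with equality for constant $a$.

For $\mu\ge0$ we introduce the quadratic form
\begin{equation}\label{2.3}
q_\mu(u)=\int_M\big(|\nabla u|^2+(\mu^2-\mu a)|u|^2\big),\quad u\in H^1(M),
\end{equation}
and abbreviate $\nu_j[\mu]=\nu_j(\mu a-\mu^2)$.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1} and $s(a)>0$. Then $\nu_2[\mu]>0$ for $0\le\mu<s(a)$, and $\nu_2[s(a)]\ge0$.
\end{lemma}
\begin{proof}
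The function $\mu\mapsto\nu_2[\mu]$ is continuous and $\nu_2[0]=\kappa^2$. If it vanishes at some $\mu>0$, with eigenfunction $u$, then $(u,-\mu u)$ is an eigenvector of $G_a$ with eigenvalue $-\mu$. Hence $\mu\ge s(a)$.
\end{proof}

\section{Trace Formulas and Averages of the Damping}\label{s3}

We use two classical results. The first is the local Weyl law \cite{Ho68}. On a closed manifold of dimension $n\ge1$, with orthonormal eigenfunctions $\phi_j$ and eigenvalues $\lambda_j$ of $-\Delta$,
\begin{equation}\label{3.1}
\sum_{\lambda_j\le K^2}|\phi_j(x)|^2=c_nK^n(1+o(1)),\quad K\to\infty,\ \text{ uniformly in $x$}.
\end{equation}
The second is the Keldysh theorem in the form given by Markus and Matsaev (\cite{MM84}, \cite[\S\,8]{Ma88}). Let $D$ be self-adjoint with compact resolvent, and suppose that its numbers of eigenvalues in $[0,K]$ and in $[-K,0]$ are each asymptotic to $CK^d$. Then every bounded perturbation of $D$ has $2CK^d(1+o(1))$ eigenvalues of modulus at most $K$.

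\begin{theorem}\label{t3.1}
Assume Hypothesis \ref{h2.1}. Let $z_j$ be the eigenvalues of $G_a$, and let $N(K)$ be the number of those with $|z_j|\le K$. Then
\begin{equation}\label{3.2}
\lim_{K\to\infty}\frac1{N(K)}\sum_{|z_j|\le K}\Re z_j=-\frac{\bar a}{2}.
\end{equation}
In particular, $\bar a\ge2s(a)$.
\end{theorem}
\begin{proof}
Write $N=N(K)$. Let $P$ be the orthogonal projection onto the span of the root vectors with $|z_j|\le K$, and let $R$ be the restriction of $G_a$ to $\ran(P)$. Since $\Re R=PBP$, evaluating $\tr R$ in a Schur basis gives
\begin{equation}\label{3.3}
\sum_{|z_j|\le K}\Re z_j=\tr(BP).
\end{equation}
Moreover,
\[
\|R\|_{\HS}^2=2\|\Re R\|_{\HS}^2-\Re\tr(R^2)\le2N\|a\|_\infty^2+\sum_{|z_j|\le K}|z_j|^2,
\]
and $\|G_0P\|_{\HS}\le\|R\|_{\HS}+N^{1/2}\|a\|_\infty$.

Let $\Pi$ be the spectral projection of $|G_0|$ for $[0,K]$. By the Keldysh theorem, $\tr\Pi\sim N$ and $\sum_{|z_j|\le K}|z_j|^2\sim\|G_0\Pi\|_{\HS}^2\sim\frac d{d+2}K^2N$. Therefore
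\[
\|G_0P\|_{\HS}^2\le\|G_0\Pi\|_{\HS}^2+o(K^2N).
\]
Choose an orthonormal eigenbasis $e_j$ of $|G_0|$, with eigenvalues $k_j$. Put $p_j=\|Pe_j\|^2\in[0,1]$ and $\pi_j=\|\Pi e_j\|^2\in\{0,1\}$. Then
\[
\sum_j|k_j^2-K^2|\,|p_j-\pi_j|=\sum_j(k_j^2-K^2)(p_j-\pi_j)=o(K^2N).
\]
For fixed $\eta>0$, only $O(\eta N)$ indices satisfy $|k_j-K|\le\eta K$. It follows that
\[
\|P-\Pi\|_{\HS}^2=\sum_j|p_j-\pi_j|=o(N).
\]
Since $P-\Pi$ has rank $O(N)$, we get $\tr(B(P-\Pi))=o(N)$. Finally, by \eqref{3.1},
\[
\tr(B\Pi)=-\sum_{\lambda_j\le K^2}\int_Ma|\phi_j|^2=-\tfrac12\bar aN+o(N).
\]
Together with \eqref{3.3} this proves \eqref{3.2}.
\end{proof}

For the decay rate, one may also take traces over subspaces that are only nearly invariant.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h2.1}. Let $Y\subset H^2(M)$ be a subspace of dimension $n$ containing no nonzero constant, and let $P$ be the $L^2$-orthogonal projection onto $Y$. Suppose that $\|(I-P)\Delta u\|\le\eta_1\|\nabla u\|$ for $u\in Y$, and that $\|(I-P)aP\|_{\HS}\le\eta_2n^{1/2}$. Then, for $t\ge0$,
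\begin{equation}\label{3.4}
\|e^{tG_a}\|\ge\exp\Big(-\frac{t\tr(aP)}{2n}\Big)-(\eta_1+\eta_2)\,te^{t\|a\|_\infty}.
\end{equation}
\end{lemma}
\begin{proof}
On $Y\oplus Y\subset\cH$ define $R(u,v)=(v,P\Delta u-Pav)$. Then $\tr R=-\tr(aP)$ and $\|e^{tR}\|\le e^{t\|a\|_\infty}$. Also,
\[
(G_a-R)(u,v)=(0,(I-P)(\Delta u-av)),
\]
so $G_a-R$ has Hilbert--Schmidt norm at most $(\eta_1+\eta_2)n^{1/2}$ on $Y\oplus Y$. By Duhamel's formula,
\[
\|e^{tR}\|_{\HS}\le(2n)^{1/2}\|e^{tG_a}\|+(\eta_1+\eta_2)n^{1/2}te^{t\|a\|_\infty}.
\]
The arithmetic--geometric mean inequality for the singular values gives
\[
\|e^{tR}\|_{\HS}\ge(2n)^{1/2}|\det e^{tR}|^{1/(2n)}=(2n)^{1/2}e^{t\tr R/(2n)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{t3.3}
Assume Hypothesis \ref{h2.1}. Suppose that an open subset of $M$ is isometric to a Riemannian product $U\times N$, where $N$ is closed and of positive dimension. Then
\begin{equation}\label{3.5}
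m(x):=\frac1{|N|}\int_Na(x,y)\,dy\ge2\omega(a)\quad\text{for a.e.\ }x\in U.
\end{equation}
\end{theorem}
\begin{proof}
Let $x_0$ be a Lebesgue point of the map $x\mapsto a(x,\cdot)\in L^2(N)$, and put $a_0=a(x_0,\cdot)$. Choose real $\chi_r\in C_0^\infty(B(x_0,r))$ with $\|\chi_r\|=1$ and $\chi_r^2\le C/|B(x_0,r)|$. Then
\[
\eta(r)^2:=\int_U\chi_r(x)^2\|a(x,\cdot)-a_0\|_{L^2(N)}^2\,dx\to0,\quad r\downarrow0.
\]
Let $Q$ be the spectral projection of $(-\Delta_N)^{1/2}$ for $(K,2K]$, and let $n$ be its rank. By \eqref{3.1}, its kernel satisfies $Q(y,y)/n\to1/|N|$ uniformly as $K\to\infty$.

We first show that
\begin{equation}\label{3.6}
\|(I-Q)a_0Q\|_{\HS}^2=o(n),\quad K\to\infty.
\end{equation}
Since $\|fQ\|_{\HS}^2\le Cn\|f\|^2$ for every function $f$, we may assume that $a_0$ is smooth. Let $w$ be a normalized eigenfunction with frequency $k\in[(1+\delta)K,(2-\delta)K]$. Then $\|(\Delta_N+k^2)(a_0w)\|\le CK$, so $\|(I-Q)a_0w\|\le C/(\delta K)$. The remaining frequencies in $(K,2K]$ number $O(\delta n)$. This proves \eqref{3.6}.

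Now apply Lemma \ref{l3.2} to $Y=\chi_r\otimes\ran(Q)$. For $w\in\ran(Q)$ one has $(I-P)\Delta(\chi_r\otimes w)=(I-P)(\Delta\chi_r\otimes w)$, so we can take $\eta_1=C_r/K$. By \eqref{3.6} we can take $\eta_2=C\eta(r)+o(1)$. Finally, $\tr(aP)/n\to\int_U\chi_r^2m$ as $K\to\infty$. Letting $K\to\infty$ and then $r\downarrow0$ in \eqref{3.4} yields $\|e^{tG_a}\|\ge e^{-tm(x_0)/2}$ for all $t\ge0$.
\end{proof}

\section{Manifolds on Which the Critical Damping Is Optimal}\label{s4}

Let $E_0\subseteq TM$ be the subbundle spanned by the globally defined parallel vector fields, and let $E_1=E_0^\perp$.

\begin{hypothesis}\label{h4.1}
In addition to Hypothesis \ref{h2.1}, one of the following holds.\\
$(i)$ The isometry group of $M$ is transitive, and the isotropy group of a point leaves no line in $E_1$ invariant.\\
$(ii)$ $M$ is the Riemannian product of two closed manifolds of positive dimension.
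\end{hypothesis}

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h4.1}. Then $\omega(a)\le\kappa$, with equality if and only if $a=2\kappa$ a.e.

If $(i)$ holds and $E_0=\{0\}$, the same is true for $s(a)$ in place of $\omega(a)$, and moreover
\begin{equation}\label{4.1}
s(a)\le s(\bar a)\quad\text{whenever }\bar a\ge0.
\end{equation}
\end{theorem}

\begin{remark}\label{r4.3}
A homogeneous space with nonzero Euler characteristic carries no line field, so it satisfies $(i)$ with $E_0=\{0\}$.

Every compact symmetric space also satisfies $(i)$. Let $\mathfrak g=\mathfrak h+\mathfrak p$ be the Cartan decomposition of its algebra of Killing fields. If $X\in\mathfrak p$ spans an invariant line, then $[\mathfrak h,X]=0$. For $Z\in\mathfrak p$ and an invariant inner product on $\mathfrak g$ we get $|[X,Z]|^2=\langle[[X,Z],X],Z\rangle=0$, because $[X,Z]\in\mathfrak h$. Hence $X$ is central. Since $\nabla X=0$ at the base point, $X$ is parallel, and the line lies in $E_0$.
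\end{remark}

The proof of Theorem \ref{t4.2} uses two different families of test functions.

\begin{lemma}\label{l4.4}
Assume Hypothesis \ref{h2.1}. Let $\pi\colon M\to M'$ be a fibration which, locally over $M'$, is the projection of a Riemannian product $U\times N$ onto $U$. Here $N$ is closed, of positive dimension, and possibly disconnected. Suppose that some real eigenfunction $\phi$ of $-\Delta$ with eigenvalue $\kappa^2$ is constant on the fibers. If $\omega(a)\ge\kappa$, then $a=2\kappa$ a.e.
\end{lemma}
\begin{proof}
Let $u=c_0+c_1\phi$ with $c_0,c_1\in\bbR$. Theorem \ref{t3.3}, applied to each component of $N$, gives $\int au^2\ge2\kappa\int u^2$. Hence
\[
q_\kappa(u)\le\int_M\big(|\nabla u|^2-\kappa^2u^2\big)=-\kappa^2c_0^2|M|.
\]
Choose $u\ne0$ orthogonal to the ground state of $q_\kappa$. Since $s(a)\ge\kappa$, Lemma \ref{l2.2} gives $q_\kappa(u)\ge\nu_2[\kappa]\|u\|^2\ge0$. Thus $c_0=0$, $\nu_2[\kappa]=0$, and $\phi$ is an eigenfunction for $\nu_2[\kappa]$. This means
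\[
0=(-\Delta+\kappa^2-\kappa a)\phi=\kappa(2\kappa-a)\phi.
\]
The zero set of $\phi$ has measure zero, so $a=2\kappa$ a.e.
\end{proof}

Now assume Hypothesis \ref{h4.1}\,$(i)$. Let $Z_1,\dots,Z_l$ be an orthonormal parallel frame of $E_0$, and put $\Delta_1=\Delta-\sum_iZ_i^2$. Let $\nabla_1$ be the $E_1$-component of the gradient, so that $\int\bar u\Delta_1u=-\int|\nabla_1u|^2$. The $Z_i$ are commuting Killing fields. Hence $\Delta_1$ commutes with $\Delta$ and with the $Z_i$, and it also commutes with all isometries. We fix a nonzero joint eigenspace
\begin{equation}\label{4.2}
W=\{u\text{ real-valued}\,|\,-\Delta u=\kappa^2u,\ -\Delta_1u=cu\},\quad c\ge0.
\end{equation}

\begin{lemma}\label{l4.5}
Assume Hypothesis \ref{h4.1}\,$(i)$ and $c>0$ in \eqref{4.2}. Then
\begin{equation}\label{4.3}
\nu_2[\mu]\le\kappa^2-\mu\bar a+\mu^2,\quad\mu\ge0.
\end{equation}
If $s(a)\ge\kappa$, then $a=2\kappa$ a.e.
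\end{lemma}
\begin{proof}
\emph{Step 1: an energy inequality.}
By transitivity, an orthonormal basis of $W$ gives, after rescaling, a map $\Phi=(\phi_1,\dots,\phi_n)\colon M\to S^{n-1}$. Applying $\Delta$ and $\Delta_1$ to $|\Phi|^2=1$ yields $|\nabla\Phi|^2=\kappa^2$ and $|\nabla_1\Phi|^2=c$.

The quadratic form $X\mapsto|d\Phi(X)|^2$ on $E_1$ is invariant under isometries and has trace $c$. Its top eigenspace is invariant under the isotropy group, so it has dimension at least two. Hence the top eigenvalue is at most $c/2$. For $e\in S^{n-1}$ put $f=e\cdot\Phi$. Since $df=(e-f\Phi)\cdot d\Phi$ and $|e-f\Phi|^2=1-f^2$, we get $|\nabla_1f|^2\le\frac c2(1-f^2)$. For $h\in C^1([-1,1])$ with $h'\ge0$ it follows that
\begin{equation}\label{4.4}
\int_Mfh(f)=\frac1c\int_Mh'(f)|\nabla_1f|^2\le\frac12\int_Mh'(f)(1-f^2).
\end{equation}
Take $h(t)=(1-\beta t)^{-1}$ with $0<\beta<1$, and use $\beta(2f-\beta f^2-\beta)=1-\beta^2-(1-\beta f)^2$. This gives
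\begin{equation}\label{4.5}
\int_MJ\le|M|,\quad\text{where }J=\frac{1-\beta^2}{(1-\beta f)^2}.
\end{equation}
For $\beta=0$, \eqref{4.5} is trivial.

If equality holds in \eqref{4.5} with $\beta>0$, then $|\nabla_1f|^2=\frac c2(1-f^2)$ everywhere. In that case \eqref{4.4} is an equality for all polynomials $h$. The moments $m_k=|M|^{-1}\int f^k$ then satisfy $m_1=0$ and $(k+1)m_k=(k-1)m_{k-2}$. So $f$ is uniformly distributed on $[-1,1]$.

\emph{Step 2: proof of \eqref{4.3}.}
Let $u_0>0$ be the ground state of $q_\mu$. Level sets of nonconstant eigenfunctions have measure zero, so the image of $u_0\,dx$ under $\Phi$ has no atoms. By Lemma \ref{lA.1} there are $\beta\in[0,1)$ and $e$ such that all components $F_i$ of $F=\Gamma_{\beta e}\circ\Phi$ are orthogonal to $u_0$. Since $|F|=1$ and $|\nabla F|^2=\kappa^2J$,
\begin{equation}\label{4.6}
\nu_2[\mu]\,|M|\le\sum_iq_\mu(F_i)=\kappa^2\int_MJ+(\mu^2-\mu\bar a)|M|.
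\end{equation}
Now \eqref{4.3} follows from \eqref{4.5}.

\emph{Step 3: the case $s(a)\ge\kappa$.}
Theorem \ref{t3.1} gives $\bar a\ge2\kappa$. By Lemma \ref{l2.2} and \eqref{4.3},
\[
0\le\nu_2[\kappa]\le2\kappa^2-\kappa\bar a\le0.
\]
So $\nu_2[\kappa]=0$, and for $\mu=\kappa$ equality holds in \eqref{4.5} and \eqref{4.6}. Therefore $(-\Delta+\kappa^2-\kappa a)F=0$. Taking the scalar product with $F$ yields $a=\kappa(1+J)$. It remains to show that $\beta=0$.

Suppose $\beta>0$, and consider $u=e\cdot F=(f-\beta)/(1-\beta f)$. Here $f$ is uniformly distributed and $du/df=J$. Changing variables from $f$ to $u$ and taking the even part,
\begin{equation}\label{4.7}
\int_M(2\kappa-a)u^2=\frac{\kappa|M|}2\int_{-1}^1t^2\bigg[\frac{(1-\beta^2)(1+\beta^2t^2)}{(1-\beta^2t^2)^2}-1\bigg]dt.
\end{equation}
The bracket has mean zero and is strictly increasing in $|t|$. Hence \eqref{4.7} is a positive number $p$.

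As $\mu\to\kappa$, the form $q_\mu$ on the span of the normalized ground state $u_0$ of $q_\kappa$ and $u$ has the matrix
\[
\begin{pmatrix}\nu_1[\kappa]+O(\mu-\kappa)&O(\mu-\kappa)\\O(\mu-\kappa)&p(\mu-\kappa)+O((\mu-\kappa)^2)\end{pmatrix},\quad\nu_1[\kappa]<0.
\]
It is negative definite for $\mu$ slightly less than $\kappa$. Then $\nu_2[\mu]<0$, contradicting Lemma \ref{l2.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.2}]
Since $\omega(2\kappa)=s(2\kappa)=\kappa$, the first assertion amounts to showing that $\omega(a)\ge\kappa$ forces $a=2\kappa$.

In case $(ii)$, some eigenfunction with eigenvalue $\kappa^2$ depends on one factor only, and Lemma \ref{l4.4} applies. In case $(i)$ with $c>0$, Lemma \ref{l4.5} applies.

In case $(i)$ with $c=0$, every element of $W$ satisfies $\nabla_1u=0$. Choose a joint eigenfunction $\chi$ of the $Z_i$ in the complexification of $W$. Then $d\chi=i\chi\xi$ for a nonzero real parallel one-form $\xi$, and we may normalize $|\chi|=1$. The flow of the vector field dual to $\xi$ is isometric. It identifies the preimage of an arc under $\chi\colon M\to S^1$ with the Riemannian product of an interval and a fiber. The fibers have dimension $d-1\ge1$, so Lemma \ref{l4.4} applies with $\phi=\Re\chi$.

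If $E_0=\{0\}$, then $c=\kappa^2>0$, and Lemma \ref{l4.5} gives the assertion on $s(a)$. For $0\le\bar a\le2\kappa$, \eqref{4.1} follows from Theorem \ref{t3.1}, since then $s(\bar a)=\bar a/2$. For $\bar a>2\kappa$, the right-hand side of \eqref{4.3} vanishes at $\mu=s(\bar a)$, and Lemma \ref{l2.2} gives \eqref{4.1}.
\end{proof}

\begin{remark}\label{r4.6}
Where Lemma \ref{l4.4} is used, we have bounded $\omega(a)$ but not $s(a)$. We also do not know whether Theorem \ref{t4.2} holds on every compact homogeneous space of dimension at least two.
\end{remark}

\section{Closed Surfaces}\label{s5}

For a conformal class $\mathfrak c$ of smooth metrics on a closed surface, let
\[
\Lambda(\mathfrak c)=\sup_{g\in\mathfrak c}\kappa(g)^2\operatorname{Area}(g).
\]
This number is finite by \cite{LY82}.

\begin{theorem}\label{t5.1}
Assume Hypothesis \ref{h2.1} with $d=2$, and let the metric of $M$ belong to $\mathfrak c$. If $s(a)>0$, then
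\begin{equation}\label{5.1}
s(a)^2|M|\le\Lambda(\mathfrak c).
\end{equation}
Consequently, \eqref{1.6} holds. If the metric attains $\Lambda(\mathfrak c)$, then the critical damping maximizes both $s(\cdot)$ and $\omega(\cdot)$.
\end{theorem}
\begin{proof}
Put $s=s(a)$ and $V_0=sa-s^2$. Lemma \ref{l2.2} gives $\nu_2(V_0)\ge0$, and Theorem \ref{t3.1} gives $\int V_0\ge s^2|M|$. By Lemma \ref{lA.2} there is a bounded $V\ge0$ with $\nu_2(V)\ge0$ and $\int V\ge s^2|M|$.

Let $u_0>0$ be the ground state of $-\Delta-V$. On $\{u_0\}^\perp$ the form of $-\Delta-V$ is nonnegative. The form of $-\Delta$ is bounded below there by a positive constant, since $\{u_0\}^\perp$ contains no nonzero constants. Hence $\nu_2((1-\ve)V)>0$ for $0<\ve<1$.

Let $\rho_k$ be smooth, positive, uniformly bounded functions with $\rho_k\to V$ in $L^2$. Then $\nu_2((1-\ve)\rho_k)>0$ for large $k$. By conformal invariance of the Dirichlet integral, $\kappa(\rho_kg)^2>1-\ve$. Thus $\Lambda(\mathfrak c)\ge(1-\ve)\int\rho_k$. Letting $k\to\infty$ and $\ve\downarrow0$ proves \eqref{5.1}. The other assertions follow from $\omega(a)\le s(a)$ and $\omega(2\kappa)=\kappa$.
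\end{proof}

\begin{remark}\label{r5.2}
By \cite{He70}, \cite{LY82}, and \cite{Na96}, the maximum of $\omega^2\operatorname{Area}$ over all metrics and all nonnegative dampings is therefore $8\pi$ on the sphere, $12\pi$ on the projective plane, and $8\pi^2/\sqrt3$ on the torus.
\end{remark}

\section{The Critical Damping Is Never Optimal in a Euclidean Domain}\label{s6}

\begin{hypothesis}\label{h6.1}
$\Omega\subset\bbR^d$, $d\ge1$, is a bounded connected open set with $C^\infty$ boundary, and $-\Delta$ carries Dirichlet boundary conditions.
\end{hypothesis}

We now define $G_a$, $\omega(a)$, and $s(a)$ by \eqref{2.1} and \eqref{2.2} in $\cH=H_0^1(\Omega)\oplus L^2(\Omega)$. Let $\phi>0$ be the normalized eigenfunction for $\kappa^2$. On $\{\phi\}^\perp$ the operator $H=(-\Delta-\kappa^2)^{1/2}$ is boundedly invertible.

\begin{theorem}\label{t6.2}
Assume Hypothesis \ref{h6.1}. There are a real $b\in C^\infty(\overline\Omega)$ and $\gamma>0$ such that $a_\ve=2\kappa+\ve b-\frac32\kappa\gamma\ve^2$ satisfies
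\begin{equation}\label{6.1}
\omega(a_\ve)=s(a_\ve)=\kappa+\tfrac14\kappa\gamma\ve^2+O(\ve^3),\quad\ve\downarrow0.
\end{equation}
\end{theorem}

The main task is to find $b$ that does not affect the first mode to first order but damps all other waves. Let $\rho$ be the distance to $\partial\Omega$, and let $L_\delta=\{x\in\overline\Omega\,|\,\rho(x)\le\delta\}$. Fix $\delta_0>0$ such that $\rho$ is smooth on $L_{\delta_0}$.

\begin{lemma}\label{l6.3}
Assume Hypothesis \ref{h6.1}. There is $c_0>0$ with the following property. Let $K_k,T_k\to\infty$, and let $f_k\in\ran(1_{(K_k,\infty)}(H))$ with $\|f_k\|=1$. Then every weak$^*$ limit $m$ on $\overline\Omega$ of the measures $T_k^{-1}\int_0^{T_k}|e^{itH}f_k|^2dt\,dx$ satisfies
\begin{equation}\label{6.2}
m(L_\delta)\ge c_0\delta,\quad0<\delta\le\delta_0.
\end{equation}
\end{lemma}
\begin{proof}
The function $w=H^{-1}e^{itH}f_k$ solves $w_{tt}=\Delta w+\kappa^2w$. It satisfies $|w_t|=|e^{itH}f_k|$, $\|w\|\le1/K_k$, and $\|\nabla w\|\to1$. Write $\langle\cdot\rangle$ for the mean over $[0,T_k]$.

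The multiplier $\chi\bar w$, with $\chi\in C^\infty(\overline\Omega)$, gives
\[
\Big\langle\int_\Omega\chi\big(|w_t|^2-|\nabla w|^2\big)\Big\rangle\to0.
\]
Thus $\langle|\nabla w|^2\rangle dx$ also tends to $m$. For a real vector field $X\in C_0^\infty(\Omega)$,
\[
\frac d{dt}\,2\Re\int_\Omega w_tX\cdot\nabla\bar w=-2\Re\int_\Omega DX\nabla w\cdot\nabla\bar w-\int_\Omega\Div X\big(|w_t|^2-|\nabla w|^2+\kappa^2|w|^2\big).
\]
Hence $\langle\Re\int DX\nabla w\cdot\nabla\bar w\rangle\to0$.

Take $X=\chi_\delta(x)x$, where $\chi_\delta\in C_0^\infty(\Omega)$ equals $1$ outside $L_\delta$, $0\le\chi_\delta\le1$, and $|\nabla\chi_\delta|\le C/\delta$. Then
\[
\Re DX\nabla w\cdot\nabla\bar w\ge(1-C'\delta^{-1}1_{L_\delta})|\nabla w|^2.
\]
Since $L_\delta$ is closed, we obtain $1\le C'\delta^{-1}m(L_\delta)$.
\end{proof}

Let $\cM$ be the set of probability measures on $\overline\Omega$ that satisfy \eqref{6.2}. Let $\cS$ be the set of measures $\psi^2dx$, where $\psi$ is a real normalized eigenfunction orthogonal to $\phi$. We recall Rellich's identity. If $\psi$ is any real Dirichlet eigenfunction, $X$ is a smooth real vector field on $\overline\Omega$, and $\mathbf n$ is the outward normal, then
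\begin{equation}\label{6.3}
\int_{\partial\Omega}(X\cdot\mathbf n)(\partial_{\mathbf n}\psi)^2=2\int_\Omega DX\nabla\psi\cdot\nabla\psi-\frac12\int_\Omega(\Delta\Div X)\psi^2.
\end{equation}

\begin{lemma}\label{l6.4}
Assume Hypothesis \ref{h6.1}. Then $\phi^2dx$ does not belong to the weak$^*$ closed convex hull of $\cS\cup\cM$.
\end{lemma}
\begin{proof}
Suppose that a sequence of convex combinations converges to $\phi^2dx$. Group their terms in $\cS$ by eigenspaces and pass to a diagonal subsequence along which each group converges. This gives
\[
\phi^2dx=\sum_jt_j\psi_j^2dx+m',\quad t_j\ge0,
\]
where the $\psi_j$ are real normalized eigenfunctions with eigenvalues $\lambda_j>\kappa^2$. The remainder $m'\ge0$ has mass $t=1-\sum_jt_j$. It is a limit of nonnegative combinations of elements of $\cM$ and of elements of $\cS$ whose eigenvalues tend to infinity.

By Lemma \ref{l6.3}, applied to eigenfunctions, all weak$^*$ limits of the latter lie in $\cM$. Hence $m'(L_\delta)\ge tc_0\delta$. But $m'(L_\delta)\le\int_{L_\delta}\phi^2=O(\delta^3)$. So $t=0$, and
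\begin{equation}\label{6.4}
\phi^2=\sum_jt_j\psi_j^2\ \text{ a.e.},\quad\sum_jt_j=1.
\end{equation}

Each partial sum in \eqref{6.4} is at most $\phi^2$ everywhere. Dividing by $\rho^2$ and approaching the boundary gives
\[
g:=(\partial_{\mathbf n}\phi)^2-\sum_jt_j(\partial_{\mathbf n}\psi_j)^2\ge0\quad\text{on }\partial\Omega.
\]
By \eqref{6.3} with $X=x$, it follows that $\sum_jt_j\lambda_j<\infty$. We may therefore differentiate \eqref{6.4} to get $\phi\nabla\phi=\sum_jt_j\psi_j\nabla\psi_j$. By the Cauchy--Schwarz inequality, the integrable matrix field
\[
S=\sum_jt_j\nabla\psi_j\otimes\nabla\psi_j-\nabla\phi\otimes\nabla\phi
\]
is positive semidefinite a.e. Summing \eqref{6.3} and using \eqref{6.4} yields
\begin{equation}\label{6.5}
2\int_\Omega\tr(S\,DX)=-\int_{\partial\Omega}(X\cdot\mathbf n)g.
\end{equation}

Take $X=-h(\rho/\delta)\nabla\rho$, where $h$ is smooth and nonincreasing, $h(0)=1$, and $h=0$ on $[1/2,\infty)$. Then $X\cdot\mathbf n=1$ on $\partial\Omega$, and
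\[
DX=-\delta^{-1}h'\,\nabla\rho\otimes\nabla\rho-h\nabla^2\rho\ge-C1_{L_\delta}I.
\]
Thus $\int g\le2C\int_{L_\delta}\tr S\to0$ as $\delta\downarrow0$, so $g=0$. Now \eqref{6.5} with $X=x$ gives $0=\int\tr S=\sum_jt_j\lambda_j-\kappa^2$. This is impossible, since $\sum_jt_j=1$ and $\lambda_j>\kappa^2$.
\end{proof}

\begin{lemma}\label{l6.5}
Assume Hypothesis \ref{h6.1}. There are a real $b\in C^\infty(\overline\Omega)$ with $\int b\phi^2=0$ and a constant $c_1>0$ such that, for all sufficiently large $T$,
\begin{equation}\label{6.6}
\int_0^T\!\!\int_\Omega b|y_t|^2\ge c_1T\big(\|y_t(0)\|^2+\|Hy(0)\|^2\big)
\end{equation}
for every finite energy solution of $y_{tt}+H^2y=0$ in $\{\phi\}^\perp$.
\end{lemma}
\begin{proof}
By Lemma \ref{l6.4} and the Hahn--Banach theorem, a continuous function strictly separates $\phi^2dx$ from $\cS\cup\cM$. Approximating it uniformly and subtracting a constant, we obtain a smooth $b$ and $c>0$ with
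\[
\int_\Omega b\phi^2=0,\quad\int b\,dm\ge2c\ \text{ for all }m\in\cS\cup\cM.
\]
Let $b'$ be the compression of $b$ to $\{\phi\}^\perp$, and put $b_T=T^{-1}\int_0^Te^{-itH}b'e^{itH}dt$.

Lemma \ref{l6.3} and an argument by contradiction give $K$ such that $b_T\ge c$ on $\ran(1_{(K,\infty)}(H))$ for all large $T$. If $H\psi=k\psi$, then $b_T\psi\to1_{\{k\}}(H)b'\psi$ as $T\to\infty$. Hence the compression of $b_T$ to the finite-dimensional space $\ran(1_{[0,K]}(H))$ tends to a block diagonal operator that is at least $2c$. For the same reason, the off-diagonal blocks of $b_T$ between these two spaces tend to zero in norm. So $b_T\ge c/2$ for large $T$. By complex conjugation, the same holds with $-H$ in place of $H$.

Write $y_t=e^{itH}f_++e^{-itH}f_-$. The bracket in \eqref{6.6} then equals $2(\|f_+\|^2+\|f_-\|^2)$. The two diagonal terms contribute at least $\frac12cT(\|f_+\|^2+\|f_-\|^2)$ to the integral.

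For the cross term, note that $Z=\int_0^\infty e^{-rH}b'e^{-rH}dr$ is bounded and solves $HZ+ZH=b'$ in the form sense. Therefore
\[
\int_0^Te^{itH}b'e^{itH}dt=-i\big(e^{iTH}Ze^{iTH}-Z\big)
\]
is bounded uniformly in $T$. This proves \eqref{6.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6.2}]
Take $b$ from Lemma \ref{l6.5}. Then $0\ne b\phi\perp\phi$, so $\gamma=\|H^{-1}(b\phi)\|^2>0$.

The point $-\kappa$ is an isolated eigenvalue of $G_{2\kappa}$ of algebraic multiplicity two. Its Riesz projection $Q_0$ is the orthogonal projection onto $\bbC\phi\oplus\bbC\phi$. For small $\ve$, the Riesz projection $Q_\ve$ of $G_{a_\ve}$ for a fixed small disk about $-\kappa$ has rank two, and $\|Q_\ve-Q_0\|=O(\ve)$. We treat $\ran(Q_\ve)$ and $\ker(Q_\ve)$ separately.

\emph{Step 1: the two eigenvalues near $-\kappa$.}
By analytic perturbation theory \cite[Ch.~VII]{Ka80}, for small $\zeta\in\bbC$ the operator $-\Delta+\zeta b$ has an eigenvalue $\ell(\zeta)=\kappa^2-\gamma\zeta^2+O(\zeta^3)$, where $\ell$ is analytic and real for real $\zeta$. Put $\alpha=2\kappa-\frac32\kappa\gamma\ve^2$. Every zero in the disk of
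\[
z^2+\alpha z+\ell(\ve z)=(1-\gamma\ve^2)z^2+\alpha z+\kappa^2+O(\ve^3)
\]
is an eigenvalue of $G_{a_\ve}$.

By the argument principle there are two such zeros $z_\pm$. Their sum and the sum of their squares agree up to $O(\ve^3)$ with those for the quadratic polynomial on the right. Hence
\[
z_++z_-=-2\kappa\big(1+\tfrac14\gamma\ve^2\big)+O(\ve^3),\quad(z_+-z_-)^2=-2\kappa^2\gamma\ve^2+O(\ve^3).
\]
The set of zeros is symmetric about the real axis, so $z_\pm$ are distinct complex conjugates. They exhaust the spectrum in $\ran(Q_\ve)$, and $-\Re z_\pm$ equals the right-hand side of \eqref{6.1}.

\emph{Step 2: the complementary subspace.}
Let $u$ solve \eqref{1.1} with $a=a_\ve$ and data in $\ker(Q_\ve)$. Then $Y=e^{\kappa t}u$ satisfies
\[
Y_{tt}+(-\Delta-\kappa^2)Y+(a_\ve-2\kappa)(Y_t-\kappa Y)=0.
\]
Let $y$ be the component of $Y$ in $\{\phi\}^\perp$, and put $\mathcal E=\|y_t\|^2+\|Hy\|^2$. At all times,
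\[
\|Q_0(u,u_t)\|_{\cH}=\|(Q_0-Q_\ve)(u,u_t)\|_{\cH}\le C\ve\|(u,u_t)\|_{\cH}.
\]
Therefore $\mathcal E$ is comparable to $e^{2\kappa t}\|(u,u_t)\|_{\cH}^2$, uniformly in $t$ and small $\ve$. With $b'$ the compression of $b$ to $\{\phi\}^\perp$, we also get
\[
y_{tt}+H^2y=-\ve b'(y_t-\kappa y)+r,\quad\|r\|\le C\ve^2\mathcal E^{1/2}.
\]

Let $y^0$ be the solution of $y^0_{tt}+H^2y^0=0$ with the same data as $y$ at $t=0$. On $[0,T]$ it differs from $y$ by $O_T(\ve)\mathcal E(0)^{1/2}$ in the energy norm. The energy identity and \eqref{6.6} now give, for large $T$,
\begin{align*}
\mathcal E(T)-\mathcal E(0)&=-2\ve\int_0^T\!\!\int_\Omega b|y^0_t|^2+\ve\kappa\Big[\int_\Omega b|y^0|^2\Big]_0^T+O_T(\ve^2)\mathcal E(0)\\
&\le\big(-\ve(2c_1T-C)+O_T(\ve^2)\big)\mathcal E(0),
\end{align*}
with $C$ independent of $T$. Fix a large $T$ with $2c_1T-C\ge2$. Then $\mathcal E(T)\le(1-\ve)\mathcal E(0)$ for small $\ve$.

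By iteration, the decay rate on $\ker(Q_\ve)$ is at least $\kappa+\ve/(2T)$. For small $\ve$ this exceeds $-\Re z_\pm$, and \eqref{6.1} follows.
\end{proof}

\begin{remark}\label{r6.6}
Theorem \ref{t6.2} does not extend to all manifolds with boundary. Consider the Dirichlet problem on $M_1\times N$, where $M_1$ is compact with boundary and $N$ is closed and of positive dimension. The proof of Theorem \ref{t3.3} is unchanged, and Lemma \ref{l2.2} holds for the lowest eigenvalue of $q_\mu$. If $\omega(a)\ge\kappa$, then $q_\kappa\ge0$ and $q_\kappa(\phi)\le0$, whence $(2\kappa-a)\phi=0$. So \eqref{1.5} holds on $M_1\times N$, in particular on a flat cylinder.

We have not determined the optimal damping for any Euclidean domain.
\end{remark}

\appendix
\section{Two Tools for Second Eigenvalues}\label{sA}

For $e\in S^{n-1}$ and $0\le\beta<1$, let
\[
\Gamma_{\beta e}(p)=\frac{(1-\beta^2)^{1/2}(p-(e\cdot p)e)+(e\cdot p-\beta)e}{1-\beta\,e\cdot p},\quad p\in S^{n-1}.
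\]
This is a conformal map of $S^{n-1}$ that multiplies squared lengths by $(1-\beta^2)/(1-\beta\,e\cdot p)^2$.

\begin{lemma}[\cite{He70}, \cite{LY82}]\label{lA.1}
If $m$ is a finite positive measure on $S^{n-1}$ without atoms, then $\int\Gamma_y\,dm=0$ for some $y$ in the open unit ball.
\end{lemma}
\begin{proof}
The map $y\mapsto\int\Gamma_y\,dm$ extends continuously to the closed ball, with boundary values $-m(S^{n-1})y$. It has a zero by Brouwer's theorem.
\end{proof}

For the reader's convenience we include a proof of the next result in the form used above.

\begin{lemma}[\cite{GNS16}]\label{lA.2}
Let $M$ be closed, and let $V_0\in L^\infty(M)$ be real with $\nu_2(V_0)\ge0$. Then there is $V\in L^\infty(M)$ with $V\ge0$, $\nu_2(V)\ge0$, and $\int V\ge\int V_0$.
\end{lemma}
\begin{proof}
Fix $L>\|V_0\|_\infty$. The eigenvalues $\nu_j(\cdot)$ are weak$^*$ continuous on bounded sets. So some $V$ maximizes $\int V$ subject to $|V|\le L$ and $\nu_2(V)\ge0$. If $\nu_2(V)>0$, then $V=L$ a.e.\ and we are done.

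Otherwise $\nu_1(V)<\nu_2(V)=0$. Let $\mathcal K$ be the space of real functions in $\ker(-\Delta-V)$, and call $h$ admissible if $|V+h|\le L$. Suppose an admissible $h$ has $\int hu^2<0$ for all $u\in\mathcal K\setminus\{0\}$. Then $\nu_2(V+th)>0$ for small $t>0$ by first-order perturbation theory, and hence $\int h\le0$.

We apply the minimax theorem on the finite-dimensional compact convex hull of $1$ and the functions $-u^2$, $u\in\mathcal K$, $\|u\|=1$. It yields $\theta\ge0$ and a finite sum $w=\sum_iu_i^2$, $u_i\in\mathcal K$, not both zero, such that $\int h(\theta-w)\le0$ for all admissible $h$. Thus $V=L$ a.e.\ on $\{w<\theta\}$ and $V=-L$ a.e.\ on $\{w>\theta\}$.

Now $w\in W^{2,p}(M)$ for all $p<\infty$, and
\[
\tfrac12\Delta w=\sum_i|\nabla u_i|^2-Vw.
\]
So $\Delta w>0$ a.e.\ on $\{w>\theta\}$. Integrating against $(w-\theta)_+$ shows that this set is empty, and hence $\theta>0$. On $\{w=\theta\}$ one has $\Delta w=0$ a.e., so $\theta V=\sum_i|\nabla u_i|^2\ge0$ there.
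\end{proof}

\end{document}
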